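\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corollary}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}

\title[Stability of the Gaussian optimizer theorem]{The Gaussian optimizer theorem for bosonic channels: sharp and dimension-free stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Gaussian channels, minimal output entropy, coherent states, majorization, stability}
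\subjclass[2020]{81P47, 81R30, 47A63, 94A17}

\begin{abstract}
\noindent Giovannetti, Holevo and Mari proved that every output of a phase-insensitive bosonic Gaussian channel is majorized by the output of a coherent state. We solve the corresponding stability problem, with constants that do not depend on the number of modes. The estimate applies to general convex trace functionals. In particular, for the von Neumann entropy and for every R\'enyi entropy, the excess of output entropy controls the squared trace distance of the input from the coherent states. For noisy channels we show that the exponent is optimal for all these entropies, and that the codewords of any capacity-achieving code are locally close to mixtures of coherent states.
\end{abstract}

\maketitle

\section{Introduction}

The classical capacity of an optical communication line depends on the least entropy that the line can produce at its output. Following work of Holevo and Werner \cite{HW}, it was conjectured in 2004 \cite{GGLMS} that, for phase-insensitive Gaussian channels, this least entropy is produced by coherent states. About ten years later the conjecture was proved by Giovannetti, Holevo and Garc\'ia-Patr\'on \cite{GHG}, and the capacity formula followed \cite{GGCH}. The result was then strengthened to a majorization theorem, for one mode in \cite{MGH} and for several modes in \cite{GHM}, where the uniqueness of the optimizers of strictly convex functionals is also discussed. This leaves the question of stability: must a nearly optimal input be nearly coherent, and at what rate? To our knowledge no estimate was available, even for one mode. Moreover, since codes use arbitrarily many modes, one needs constants that do not depend on their number. In this paper we prove such an estimate. We state it now, leaving the detailed definitions to Section \ref{sec 2}.

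Let $\cH_m$ be the Fock space of $m\geq1$ modes, with number operator $N$ and coherent vectors $|\alpha\rangle$, $\alpha\in\C^m$. We consider the channels
\[
\Phi=\cA_G\circ\cL_\eta,\qquad G\geq1,\quad 0<\eta\leq1,
\]
where $\cL_\eta$ attenuates each mode with transmissivity $\eta$, and $\cA_G$ is the quantum-limited amplifier of gain $G$ on each mode. These are the $m$-th tensor powers of the nonconstant phase-covariant Gaussian channels on one mode (see \cite{GPetal}). They include the thermal attenuators, the thermal amplifiers and the additive noise channels. Setting $x=1-1/G$, the output of the vacuum is
\[
\omega=(1-x)^m x^N,\qquad\text{with eigenvalues}\quad \omega_n=(1-x)^mx^n,\quad n\geq0 .
\]
We call $f\colon[0,\infty)\to\R$ \emph{admissible} if it is continuous and convex, $f(0)=0$ and $\Tr f(\omega)>-\infty$.

\begin{teo}[Gaussian optimizer theorem \cite{MGH,GHM}]\label{th:GHM}
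For every density operator $\rho$ on $\cH_m$, the output $\Phi(\rho)$ is majorized by $\omega$. In particular, $\Tr f(\Phi(\rho))\leq \Tr f(\omega)$ for every admissible $f$.
\end{teo}

We measure the distance of $\rho$ from the coherent states by
\[
\eps[\rho]:=1-\sup_{\alpha\in\C^m}\langle\alpha|\rho|\alpha\rangle
\qquad\text{or by}\qquad
D[\rho]:=\inf_{\alpha\in\C^m}\big\|\rho-\proj{\alpha}\big\|_1 .
\]
The standard comparison of fidelity and trace distance gives $D[\rho]^2\leq4\eps[\rho]$, with equality for pure states. The convexity of $f$ between two consecutive eigenvalues of $\omega$ is measured by
\[
J_n(f):=f(\omega_n)+f(\omega_{n+1})-2f\Big(\frac{\omega_n+\omega_{n+1}}2\Big)\geq0,
\]
which vanishes only if $f$ is affine on $[\omega_{n+1},\omega_n]$. Our main result is the following.

\begin{teo}[quantitative majorization]\label{th:main}
Let $(G,\eta)\neq(1,1)$. There is a constant $c>0$, depending only on $G$ and $\eta$, such that for every $m\geq1$, every admissible $f$ and every density operator $\rho$ on $\cH_m$,
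\begin{equation}\label{eq main}
\Tr f(\omega)-\Tr f(\Phi(\rho))\geq c\,\eps[\rho]\sum_{n=0}^\infty\Big(\frac m{m+n}\Big)^4\binom{m+n}{m}J_n(f).
\end{equation}
\end{teo}

The excluded channel is the identity, for which every pure state is optimal. The constant $c$ is explicit. In Section \ref{sec 4} we apply \eqref{eq main} to the R\'enyi entropies $H_p(X)=(1-p)^{-1}\log\Tr X^p$, where as usual $H_1(X)=-\Tr X\log X$ and $H_\infty(X)=-\log\|X\|$.

\begin{teo}[stability of the minimal output entropy]\label{th:entropy}
Let $(G,\eta)\neq(1,1)$ and $0<p\leq\infty$. There is a constant $c_p>0$, depending only on $G$, $\eta$ and $p$, such that for every $m\geq1$ and every density operator $\rho$ on $\cH_m$,
\begin{equation}\label{eq entropy}
H_p(\Phi(\rho))-H_p(\omega)\geq c_p\,\eps[\rho]\geq\frac{c_p}4D[\rho]^2 .
\end{equation}
If $G>1$ or $p\geq1$, the exponent $2$ cannot be lowered.
\end{teo}

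Since $c_p$ does not depend on $m$, this bound can be added up over blocks of modes of any size. For $G>1$ this shows that a code cannot approach the capacity unless almost all the local marginals of its codewords are almost classical (Theorem \ref{th:blocks} and Corollary \ref{cor codes}).

Our starting point is an idea of Nicola, Riccardi and Tilli \cite{NRT}. To prove the stability of the Lieb--Solovej inequality \cite{LS}, they split the convex function into two convex pieces. They discard one piece by the sharp inequality itself, and estimate the other, which only sees the values near the maximum. In our setting that piece corresponds to the term $n=0$ of \eqref{eq main}. For the von Neumann entropy this term is of order $G^{-m}$, whereas the terms that matter have $n$ comparable to $m$. We therefore cut $f$ at every eigenvalue of $\omega$ (Section \ref{sec 2}) and estimate each piece separately (Section \ref{sec 3}). The method can be summarized as follows.
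\par\medskip\noindent
{\bf Principle.} {\em A majorization theorem allows one to isolate any single level of the output spectrum and any positive part of the input. Applied to a channel of larger gain, it also bounds the error made by linearizing at that level.}
\par\medskip

The closest quantitative results that we know concern Husimi functions, which describe the limit $G\to\infty$. Besides \cite{NRT}, they include \cite{GGRT} for the Faber--Krahn inequality in Fock space, \cite{FNT} for the generalized Wehrl entropy, and \cite{GFOC} for homogeneous polynomials. They do not treat the spectrum of a quantum output. For one mode, the rearrangement theorem of \cite{DTG} refines Theorem \ref{th:GHM} in terms of the spectrum of $\rho$, but it does not distinguish between pure inputs. Finally, we pass from a local to a global estimate along an evolution that decreases the deficit, a device used for the Sobolev inequality in \cite{DEFFL}.

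\section{Notation and splitting of the deficit}\label{sec 2}

We realize $\cH_m$ as the subspace of entire functions in $L^2(\gamma)$, where $d\gamma=\pi^{-m}e^{-|z|^2}dz$ on $\C^m$. Thus $a_i=\partial/\partial z_i$, $a_i^*=z_i$ and $N=\sum a_i^*a_i$. The coherent vector $|\alpha\rangle$ is the function $e^{\alpha\cdot z-|\alpha|^2/2}$, and it equals $W(\alpha)|0\rangle$, where $W(\alpha)$ is the Weyl operator. We denote by $Q_n$ the projection onto the polynomials of degree at most $n$, so that $Q_0=\proj0$, and by
\[
K_n:=\Tr Q_n=\binom{m+n}{m}
\]
its rank. The channels are $\cL_\eta(\rho)=\sum_\nu L_\nu\rho L_\nu^*$ and $\cA_G(\rho)=\sum_\nu A_\nu\rho A_\nu^*$, where $\nu$ runs over the multi-indices and
\begin{equation}\label{eq kraus}
L_\nu=\frac{(1-\eta)^{|\nu|/2}}{\sqrt{\nu!}}\,\eta^{N/2}a^\nu,\qquad
A_\nu=\frac{(1-x)^{m/2}x^{|\nu|/2}}{\sqrt{\nu!}}\,(a^*)^\nu(1-x)^{N/2}.
\end{equation}
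We have $\cL_\eta\cL_{\eta'}=\cL_{\eta\eta'}$. Conjugating the input by $W(\alpha)$ conjugates the output by $W(\sqrt\eta\,\alpha)$ for $\cL_\eta$, and by $W(\sqrt G\alpha)$ for $\cA_G$. Moreover,
\begin{equation}\label{eq statistics}
\begin{aligned}
\sum_{|\nu|=j}L_\nu^*L_\nu&=\binom Nj(1-\eta)^j\eta^{N-j},\\
\sum_{|\nu|=j}A_\nu^*A_\nu&=\binom{N+m+j-1}{j}(1-x)^{N+m}x^j .
\end{aligned}
\end{equation}
The first formula says that each photon survives $\cL_\eta$ independently with probability $\eta$. Hence
\[
\langle\sqrt\eta\,\alpha|\cL_\eta(\rho)|\sqrt\eta\,\alpha\rangle=\Tr\big[W(\alpha)^*\rho W(\alpha)(1-\eta)^N\big]\leq1-\eta\big(1-\langle\alpha|\rho|\alpha\rangle\big),
\]
and therefore
\begin{equation}\label{eq eps loss}
\eps[\cL_\eta(\rho)]\geq\eta\,\eps[\rho],\qquad \lim_{\eta\to0}\eps[\cL_\eta(\rho)]=0 .
\end{equation}

Let $\|X\|_{(K)}$ be the sum of the $K$ largest singular values of a compact operator $X$. For density operators, $X$ is \emph{majorized} by $Y$, written $X\prec Y$, if $\|X\|_{(K)}\leq\|Y\|_{(K)}$ for all $K$. For $X\geq0$ of trace class and $\tau>0$, we have
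\begin{equation}\label{eq min}
\Tr\min(X,\tau)=\min_Q\big\{\Tr(1-Q)X+\tau\Tr Q\big\}=\Tr X-\max_{K\geq0}\big\{\|X\|_{(K)}-K\tau\big\},
\end{equation}
where $Q$ runs over the projections of finite rank. The \emph{deficit at level $\tau$} of a density operator $X$ is
\[
d_\tau(X):=\Tr\min(X,\tau)-\Tr\min(\omega,\tau).
\]
By \eqref{eq min}, $d_\tau$ is concave in $X$, and $X\prec Y$ implies $d_\tau(X)\geq d_\tau(Y)$. We will use the levels
\[
\tau_n:=\frac{\omega_n+\omega_{n+1}}2,\qquad\text{for which}\quad \omega_n-\tau_n=\tau_n-\omega_{n+1}=\frac{\omega_n}{2G}.
\]
When $\omega_n>0$, formula \eqref{eq min} also gives
\begin{equation}\label{eq kyfan}
\|X\|_{(K_n)}\leq\Tr Q_n\omega-d_{\tau_n}(X).
\end{equation}

The next lemma is the splitting argument of \cite{NRT}, carried out at all the eigenvalues of $\omega$ at once.

\begin{lem}\label{lem split}
If $X\prec\omega$ and $f$ is admissible, then
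\[
\Tr f(\omega)-\Tr f(X)\geq2G\sum_{n:\ \omega_n>0}\frac{d_{\tau_n}(X)}{\omega_n}\,J_n(f).
\]
\end{lem}

\begin{proof}
Let $df'$ be the second derivative of $f$, a positive measure on $(0,1)$. For $0\leq\lambda\leq1$ we have $f(\lambda)=f'_-(1)\lambda-\int\min(\lambda,\tau)\,df'(\tau)$. By Tonelli's theorem,
\[
\Tr f(\omega)-\Tr f(X)=\int_{(0,1)}d_\tau(X)\,df'(\tau),
\]
and the integrand is nonnegative because $X\prec\omega$. On the interval $I_n=[\omega_{n+1},\omega_n]$ the function $\tau\mapsto\Tr\min(\omega,\tau)$ is affine, so $\tau\mapsto d_\tau(X)$ is concave there. Being nonnegative at the endpoints, it satisfies
\[
d_\tau(X)\geq\frac{2G}{\omega_n}\,d_{\tau_n}(X)\operatorname{dist}(\tau,\partial I_n),\qquad\tau\in I_n .
\]
It remains to observe that $\int_{I_n}\operatorname{dist}(\tau,\partial I_n)\,df'(\tau)=J_n(f)$ and to sum over $n$.
\end{proof}

We are thus reduced to the following estimate, which is proved in Section \ref{sec 3}.

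\begin{prop}\label{prop level}
Let $G>1$ and $c(G)=2^{-41}x^{13}G^{-10}$. For all $m\geq1$, $n\geq0$ and every density operator $\sigma$ on $\cH_m$,
\begin{equation}\label{eq level}
d_{\tau_n}(\cA_G(\sigma))\geq c(G)\Big(\frac m{m+n}\Big)^4K_n\omega_n\,\eps[\sigma].
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:GHM} and Lemma \ref{lem split}, it suffices to find $c_0=c_0(G,\eta)>0$ such that, whenever $\omega_n>0$,
\begin{equation}\label{eq level Phi}
d_{\tau_n}(\Phi(\rho))\geq c_0\Big(\frac m{m+n}\Big)^4K_n\omega_n\,\eps[\rho].
\end{equation}
For $G>1$ this follows from \eqref{eq level} with $\sigma=\cL_\eta(\rho)$ and from \eqref{eq eps loss}, with $c_0=\eta\,c(G)$.

Let $G=1$ and $\eta<1$. Then only $n=0$ occurs, and $\tau_0=1/2$. Let $\lambda$ be the largest eigenvalue of $X=\cL_\eta(\rho)$ and let $\varphi$ be a corresponding unit eigenvector. We have $d_{1/2}(X)=\min(1-\lambda,1/2)$. By \eqref{eq kraus}, the Kraus operators of $\cA_{1/\eta}$ are $\eta^{m/2}L_\nu^*$. Applying \eqref{eq kyfan} and \eqref{eq level} to this amplifier, with $n=0$, we obtain
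\[
\lambda=\eta^{-m}\Tr\big[\rho\,\cA_{1/\eta}(\proj\varphi)\big]\leq\eta^{-m}\big\|\cA_{1/\eta}(\proj\varphi)\big\|\leq1-c(1/\eta)\,\eps[\proj\varphi].
\]
On the other hand, $X\geq\lambda\proj\varphi$. Together with \eqref{eq eps loss}, this gives
\[
\eta\,\eps[\rho]\leq\eps[X]\leq1-\lambda+\eps[\proj\varphi]\leq\frac{2(1-\lambda)}{c(1/\eta)} .
\]
Thus \eqref{eq level Phi} holds with $c_0=\eta\,c(1/\eta)/2$.
\end{proof}

\begin{remark}
(i) Equality in Theorem \ref{th:GHM} forces $\rho$ to be coherent as soon as some $J_n(f)$ is positive. The only functions about which \eqref{eq main} says nothing are those that are affine between any two consecutive eigenvalues of $\omega$.

(ii) A phase-conjugating Gaussian channel is a channel of the form $\Phi$ followed by a transposition (see \cite{GHG}). Its outputs have the same spectra as those of $\Phi$, so Theorems \ref{th:main} and \ref{th:entropy} apply to it as well.
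\end{remark}

\section{The bound at a single level}\label{sec 3}

In this section we prove Proposition \ref{prop level}, so $G>1$ throughout. We first show that attenuating the input can only decrease the deficit. We then linearize the deficit at the vacuum, in a strong norm. Finally, we use attenuation to split a general input into pieces to which the linearization applies.

For pure states, the two operators in the next lemma have the same spectrum; this fact is at the core of \cite{GHG,MGH}. The extension to mixed states is an instance of the Nielsen--Kempe theorem on separable states \cite{NK}. We give a direct proof.

\begin{lem}\label{lem loss}
For every density operator $\sigma$ we have $\cA_G(\sigma)\prec\cA_G(\cL_x(\sigma))$. Moreover, with $s=\sqrt{G-1}$,
\begin{equation}\label{eq MP}
\cA_G(\cL_x(\sigma))=\int_{\C^m}\langle\alpha|\sigma|\alpha\rangle\,\proj{s\alpha}\,\frac{d\alpha}{\pi^m}.
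\end{equation}
\end{lem}

\begin{proof}
Both sides of \eqref{eq MP} send $Q_0$ to $\omega$, and both turn conjugation by $W(\alpha)$ into conjugation by $W(s\alpha)$. They therefore agree on the coherent states, whose linear span is dense in the trace class.

Write $\sigma=\sum_j\proj{\varphi_j}$ and define $M_j\colon\cH_m\to\cH_m$ by
\[
(M_jw)(z)=G^{-m/2}\varphi_j(z/\sqrt G)\,w(\sqrt x\,z).
\]
This operator maps the basis vector $z^\nu/\sqrt{\nu!}$ to $A_\nu\varphi_j$, so $\sum_jM_jM_j^*=\cA_G(\sigma)$. The substitution $z=\sqrt G\,\bar\alpha$ gives
\[
\|M_jw\|^2=\int|\langle\alpha|\varphi_j\rangle|^2\,|\langle s\alpha|w\rangle|^2\,\frac{d\alpha}{\pi^m},
\]
so $\sum_jM_j^*M_j$ is the operator in \eqref{eq MP}.

Let $h(z)=\big(\sum_j|\varphi_j(z/\sqrt G)|^2\big)^{1/2}$, which is positive almost everywhere, and let $\xi_j(z)=\varphi_j(z/\sqrt G)/h(z)$. Define $M\colon\cH_m\to L^2(\gamma)$ by $(Mw)(z)=G^{-m/2}h(z)w(\sqrt x\,z)$. Then $M_j=\xi_jM$ and $\sum_j|\xi_j|^2=1$, so that
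\[
M^*M=\cA_G(\cL_x(\sigma)),\qquad\cA_G(\sigma)=\sum_j\xi_jMM^*\bar\xi_j .
\]
If $Q$ is a projection of rank $K$ in $L^2(\gamma)$, the operator $Q'=\sum_j\bar\xi_jQ\xi_j$ satisfies $0\leq Q'\leq1$ and $\Tr Q'=K$. Hence
\[
\Tr Q\cA_G(\sigma)=\Tr Q'MM^*\leq\|MM^*\|_{(K)}=\|M^*M\|_{(K)},
\]
which is the asserted majorization.
\end{proof}

From now on $m$ and $n$ are fixed, and we set
\[
\kappa=\frac{m+n}m,\qquad y=1-\frac1{4G\kappa},\qquad b=\frac{y(1-x)}{x(1-y)} .
\]
Note that $x<y<1$ and $1<b\leq4\kappa/x$. We extend the deficit by homogeneity to all positive trace class operators:
\[
\delta(\sigma):=(\Tr\sigma)\;d_{\tau_n}\big(\cA_G(\sigma/\Tr\sigma)\big),\qquad\delta(0):=0 .
\]
This functional is concave and homogeneous, hence superadditive, and it is nonnegative by Theorem \ref{th:GHM}. Consequently, for any sequence of positive operators $\sigma_j$,
\begin{equation}\label{eq super}
\sigma\geq\sum_j\sigma_j\quad\Longrightarrow\quad\delta(\sigma)\geq\sum_j\delta(\sigma_j).
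\end{equation}
It is also invariant under conjugation by Weyl operators. By Lemma \ref{lem loss},
\begin{equation}\label{eq mono}
\delta(\sigma)\geq\delta(\cL_{x^l}(\sigma)),\qquad l=0,1,2,\dots
\end{equation}

\begin{lem}\label{lem linear}
Let $\sigma\geq0$, $\sigma\neq0$, satisfy $\Tr b^N\sigma<\infty$, and put
\[
r=\big\|b^{N/2}\big(\sigma-(\Tr\sigma)Q_0\big)b^{N/2}\big\|_1 .
\]
Then
\begin{equation}\label{eq linear}
\delta(\sigma)\geq K_n\omega_n\Big(\Tr(1-Q_0)\sigma-\frac{4G^2r^2}{\Tr\sigma}\Big).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\Tr\sigma=1$. We may also assume that $r\leq1/(2G)$, since otherwise the right-hand side is negative. Write $\tau=\tau_n$ and $\theta=\omega_n/(2G)$.

\emph{Step 1: flattening the top of the spectrum.} Consider the contraction $V=\min(1,x^{(n-N)/2})$, and set
\[
\tilde\omega=V\omega V=\min(\omega,\omega_n),\qquad Z=V\cA_G(\sigma-Q_0)V .
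\]
The eigenvalues of $\tilde\omega+Z=V\cA_G(\sigma)V$ do not exceed those of $\cA_G(\sigma)$, whereas $\min(\tilde\omega,\tau)=\min(\omega,\tau)$. Let $Q$ attain the minimum in \eqref{eq min} for $\tilde\omega+Z$, and let $E=Q-Q_n$. Since $Q_n$ attains the minimum for $\tilde\omega$, we get
\[
\delta(\sigma)\geq\Tr(1-Q_n)Z-\Tr EZ-\Tr E(\tilde\omega-\tau).
\]
The operator $\tilde\omega-\tau$ commutes with $Q_n$. It equals $\theta$ on the range of $Q_n$ and is at most $-\theta$ on its kernel. Therefore
\[
-\Tr E(\tilde\omega-\tau)\geq\theta\big(\Tr Q_n(1-Q)+\Tr(1-Q_n)Q\big)=\theta\Tr E^2,
\]
and so
\begin{equation}\label{eq two terms}
\delta(\sigma)\geq\Tr(1-Q_n)Z-\big(\Tr EZ-\theta\Tr E^2\big).
\end{equation}

\emph{Step 2: the linear term.} Let $q_k$ be the probability that $N=k$ in the state $\sigma$. Consider independent trials with success probability $1-x$, and let $S$ be the number of successes among the first $m+n$. By \eqref{eq statistics}, given $k$ photons at the input, the number of photons added by $\cA_G$ is distributed as the number of failures before the $(m+k)$-th success. Hence $\Tr Q_n\cA_G(\sigma)=\sum_kq_k\,\mathbb P(S\geq m+k)$. Since $V=1$ on the kernel of $Q_n$, and $\mathbb P(S=m)=K_n\omega_n$, we obtain
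\begin{equation}\label{eq first order}
\Tr(1-Q_n)Z=\sum_{k\geq1}q_k\,\mathbb P(m\leq S<m+k)\geq K_n\omega_n(1-q_0).
\end{equation}

\emph{Step 3: the singular values of $Z$.} Let $G'=1/(1-y)$, and let $A'_\nu$ be the Kraus operators of $\cA_{G'}$. From \eqref{eq kraus} and the choice of $b$,
\[
A_\nu\,b^{-N/2}=\Big(\frac{1-x}{1-y}\Big)^{m/2}(x/y)^{N/2}A'_\nu .
\]
Thus, setting $Y=b^{N/2}(\sigma-Q_0)b^{N/2}$, we have
\[
Z=\Big(\frac{1-x}{1-y}\Big)^mV(x/y)^{N/2}\cA_{G'}(Y)(x/y)^{N/2}V .
\]
Checking separately the cases $N\leq n$ and $N>n$, one finds $\|V(x/y)^{N/2}\|\leq(x/y)^{n/2}$. We apply Theorem \ref{th:GHM}, for the amplifier $\cA_{G'}$, to the positive and negative parts of $Y$. It gives $\|\cA_{G'}(Y)\|_{(K)}\leq r\,\|(1-y)^my^N\|_{(K)}$. Hence
\begin{equation}\label{eq weak}
\|Z\|_{(K)}\leq\mu_1+\dots+\mu_K\qquad\text{for all }K,
\end{equation}
where $\mu_1\geq\mu_2\geq\cdots$ are the eigenvalues of $r\,\omega_n\,y^{N-n}$.

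For $1\leq j\leq n$ we have $K_{j-1}/K_j=j/(m+j)\leq1-1/\kappa$. Moreover, $1-y^2\leq1/(2\kappa)$. Summing by parts, with $K_{-1}=0$, we get
\begin{align*}
\sum_{j=0}^n(K_j-K_{j-1})\,y^{2(j-n)}&=K_n+(1-y^2)\sum_{j<n}K_j\,y^{2(j-n)}\\
&\leq K_n+\frac{K_n}{2\kappa}\sum_{i\geq1}\Big(\frac{1-1/\kappa}{1-1/(2\kappa)}\Big)^i\leq2K_n .
\end{align*}
Therefore
\begin{equation}\label{eq mu}
\sum_{i\leq K_n}\mu_i^2\leq2r^2\omega_n^2K_n,\qquad\mu_i\leq r\omega_n\leq\theta\quad\text{for }i>K_n .
\end{equation}

\emph{Step 4: the remainder.} Let $1\geq s_1\geq s_2\geq\cdots$ be the singular values of $E$. By von Neumann's trace inequality, \eqref{eq weak} and a summation by parts,
\[
\Tr EZ-\theta\Tr E^2\leq\sum_i(s_i\mu_i-\theta s_i^2).
\]
The subspace $\operatorname{ran}Q_n+Q(\operatorname{ran}Q_n)$ has dimension at most $2K_n$ and is invariant under both $Q$ and $Q_n$. On its orthogonal complement $E=Q$ is a projection. Hence at most $2K_n$ of the $s_i$ lie in $(0,1)$. By \eqref{eq mu}, a term with $s_i=1$ can be positive only if $i\leq K_n$. So at most $3K_n$ terms of the sum are positive, and the $i$-th term is at most $\mu_i^2/(4\theta)$. It follows that
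\[
\Tr EZ-\theta\Tr E^2\leq\frac3{4\theta}\sum_{i\leq K_n}\mu_i^2\leq3G\,r^2K_n\omega_n .
\]
Inserting this bound and \eqref{eq first order} in \eqref{eq two terms} proves \eqref{eq linear}.
\end{proof}

A state with small $\eps[\sigma]$ need not satisfy the hypothesis of Lemma \ref{lem linear}, because it may have small components with arbitrarily many photons. No single amount of attenuation suits all of these components. We therefore attenuate once, sort the result according to the number of lost photons, and attenuate each part further by an amount adapted to that number. Set
\begin{equation}\label{eq parameters}
t=\frac{x^2}{2^9G^3b^2},\qquad\eps_0=\frac{x^2t}{2^{13}G^3}.
\end{equation}
In particular, $bt\leq1/(8G)$ and $\eps_0\leq1/2$.

\begin{lem}\label{lem local}
If $\sigma$ is a density operator with $\eps[\sigma]\leq\eps_0$, then
\[
\delta(\sigma)\geq\frac{x^2t}{4G}\,K_n\omega_n\,\eps[\sigma].
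\]
\end{lem}

\begin{proof}
Write $\eps=\eps[\sigma]$ and assume $\eps>0$. The function $\alpha\mapsto\langle\alpha|\sigma|\alpha\rangle$ is smooth and vanishes at infinity. After conjugating by a Weyl operator, we may suppose that it attains its maximum $1-\eps$ at $\alpha=0$. Put
\[
\psi=\frac{\sigma|0\rangle}{\sqrt{1-\eps}}=\sqrt{1-\eps}\,|0\rangle+v,\qquad\sigma'=\sigma-\proj\psi .
\]
By the Cauchy--Schwarz inequality $\sigma'\geq0$, and so $\|v\|^2\leq\eps$. Also $\sigma'|0\rangle=0$. Since the origin is a critical point of $\langle\alpha|\sigma|\alpha\rangle$, the vector $v$ has no component of degree one; thus $Q_1v=0$.

With the Kraus operators $L_\nu$ of $\cL_x$, define
\[
\sigma_0=x^{N/2}\sigma'x^{N/2},\qquad\sigma_j=\sum_{|\nu|=j}L_\nu\sigma L_\nu^*\quad(j\geq1),
\]
so that
\begin{equation}\label{eq decomposition}
\cL_x(\sigma)=\proj{x^{N/2}\psi}+\sum_{j\geq0}\sigma_j .
\end{equation}
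For $j\geq0$, let $t_j$ be the power of $x$ with $xt/(j+1)<t_j\leq t/(j+1)$, and let $\chi_j=\cL_{t_j}(\sigma_j)$. We claim that
\begin{equation}\label{eq claim}
\beta:=\sum_{j\geq0}\Tr b^N\chi_j\leq3\eps,\qquad\sum_{j\geq0}\Tr(1-Q_0)\chi_j\geq\frac{x^2t}{2G}\,\eps .
\end{equation}

Let $q_k$ and $q'_k$ be the photon number distributions of $\sigma$ and $\sigma'$. Then $\sum_{k\geq1}q_k=\eps$, $q_0'=0$, $q_1'=q_1$ and $q_k'\leq q_k$. By \eqref{eq statistics}, out of $k$ photons the channel $\cL_x$ loses a binomial number $J$, with parameters $k$ and $1/G$. Each of the remaining $k-J$ photons then survives with probability $t_J$. Hence
\[
\beta\leq\sum_{k\geq1}q_k\,\mathbb E\big(1+(b-1)t_J\big)^{k-J}\leq\sum_{k\geq1}q_k\,\mathbb E\exp\Big(\frac{k}{8G(J+1)}\Big).
\]
If $J>k/(2G)$, the exponential is at most $e^{1/4}$. By Chernoff's bound, the complementary event has probability at most $e^{-k/(8G)}$, and on it the exponential is at most $e^{k/(8G)}$. Thus $\beta\leq(e^{1/4}+1)\eps\leq3\eps$.

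We turn to the second sum in \eqref{eq claim}. The one-photon component contributes $q_1xt_0\geq q_1x^2t$, through $j=0$. For $k\geq2$ we keep only the terms with $1\leq J\leq k-1$, for which $t_J\geq xt/k$. Since $1-(1-u)^l\geq lu/2$ when $lu\leq1$, the $k$-photon component contributes at least
\[
q_k\,\frac{xt}{2k}\,\mathbb E\big[(k-J)\mathbf 1_{J\geq1}\big]=q_k\,\frac{xt}2\,(x-x^k)\geq q_k\,\frac{x^2t}{2G}.
\]
This proves \eqref{eq claim}, and shows in particular that $\beta>0$.

We now share the first term of \eqref{eq decomposition} among the others, with weights $w_j=\beta^{-1}\Tr b^N\chi_j$. These add up to $1$. Indices with $w_j=0$ have $\sigma_j=0$ and will be omitted. Put
\[
\psi_j=(xt_j)^{N/2}\psi,\qquad\varrho_j=\proj{\psi_j}+w_j^{-1}\chi_j .
\]
Observe that $\cL_{t_j}(\proj{x^{N/2}\psi})\geq\proj{\psi_j}$. Using \eqref{eq mono} and \eqref{eq super} twice each, we find
\begin{equation}\label{eq pieces}
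\delta(\sigma)\geq\sum_j\delta\big(w_j\proj{x^{N/2}\psi}+\sigma_j\big)\geq\sum_jw_j\,\delta(\varrho_j).
\end{equation}

We apply Lemma \ref{lem linear} to $\varrho_j$, whose trace is at least $1-\eps\geq1/2$. With $v_j=(xt_j)^{N/2}v$, we have
\begin{align*}
\varrho_j-(\Tr\varrho_j)Q_0={}&\sqrt{1-\eps}\,\big(|v_j\rangle\langle0|+|0\rangle\langle v_j|\big)+\big(\proj{v_j}-\|v_j\|^2Q_0\big)\\
&+w_j^{-1}\big(\chi_j-(\Tr\chi_j)Q_0\big).
\end{align*}
Since $Q_1v=0$ and $bxt_j\leq bt\leq1$, we have $\|b^{N/2}v_j\|\leq bt\sqrt\eps$. The quantity $r$ of Lemma \ref{lem linear} is therefore at most
\[
2bt\sqrt\eps+2\eps+2\beta\leq2bt\sqrt\eps+8\eps,
\]
so that $r^2/\Tr\varrho_j\leq16b^2t^2\eps+256\eps^2$. From \eqref{eq pieces}, \eqref{eq linear} and \eqref{eq claim} we conclude that
\[
\delta(\sigma)\geq K_n\omega_n\,\eps\,\Big(\frac{x^2t}{2G}-2^6G^2b^2t^2-2^{10}G^2\eps\Big).
\]
By \eqref{eq parameters}, each of the two subtracted terms is at most $x^2t/(8G)$.
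\end{proof}

\begin{proof}[Proof of Proposition \ref{prop level}]
By \eqref{eq eps loss}, there is a least integer $l\geq0$ such that $\sigma^{(l)}=\cL_{x^l}(\sigma)$ satisfies $\eps[\sigma^{(l)}]\leq\eps_0$. If $l\geq1$, then \eqref{eq eps loss} gives $\eps[\sigma^{(l)}]\geq x\,\eps[\sigma^{(l-1)}]>x\eps_0$. Whether or not $l=0$, we thus have $\eps[\sigma^{(l)}]\geq x\eps_0\,\eps[\sigma]$. By \eqref{eq mono} and Lemma \ref{lem local},
\[
\delta(\sigma)\geq\delta(\sigma^{(l)})\geq\frac{x^5t^2}{2^{15}G^4}\,K_n\omega_n\,\eps[\sigma].
\]
Since $b\leq4\kappa/x$, we have $t\geq2^{-13}x^4G^{-3}\kappa^{-2}$, and \eqref{eq level} follows.
\end{proof}

\begin{remark}
The factor $K_n\omega_n$ in \eqref{eq level} has the right order. Let $\sigma=(1-\eps)Q_0+\eps\proj{z_1}$ with $\eps\leq1/2$, so that $\eps[\sigma]=\eps$. Taking $Q=Q_n$ in \eqref{eq min} and computing as in \eqref{eq first order}, we get $d_{\tau_n}(\cA_G(\sigma))\leq K_n\omega_n\,\eps$. Hence, in any range $n\leq Cm$, Proposition \ref{prop level} is optimal up to a factor depending only on $G$ and $C$. We do not know whether the weight $(m/(m+n))^4$ can be removed.
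\end{remark}

\section{Applications to output entropies and to optimal codes}\label{sec 4}

\subsection{Estimates on all the modes}
For powers, the series in \eqref{eq main} is comparable to $\Tr\omega^p$, uniformly in $m$. This is what makes the constants in Theorem \ref{th:entropy} dimension-free.

\begin{proof}[Proof of Theorem \ref{th:entropy}]
Write $X=\Phi(\rho)$ and $\eps=\eps[\rho]$, and let $0<p<\infty$. The eigenvalue $\omega_n$ has multiplicity $K_n-K_{n-1}=K_n\,m/(m+n)$. The weights $(K_n-K_{n-1})\,\omega_n^p/\Tr\omega^p$ form a negative binomial distribution with mean $mx^p/(1-x^p)$. By Jensen's inequality,
\begin{equation}\label{eq jensen}
\begin{aligned}
\sum_n\Big(\frac m{m+n}\Big)^4K_n\omega_n^p&=\sum_n\Big(\frac m{m+n}\Big)^3(K_n-K_{n-1})\,\omega_n^p\\
&\geq(1-x^p)^3\Tr\omega^p .
\end{aligned}
\end{equation}
Let $f_p(\lambda)$ be $\lambda^p$ if $p>1$, $\lambda\log\lambda$ if $p=1$, and $-\lambda^p$ if $p<1$. These functions are admissible, and
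\[
J_n(f_p)=j_p\,\omega_n^p,\qquad j_p:=f_p(1)+f_p(x)-2f_p\Big(\frac{1+x}2\Big)>0 .
\]
Set $\gamma_p=c\,j_p(1-x^p)^3$, with $c$ as in Theorem \ref{th:main}. Then \eqref{eq main} and \eqref{eq jensen} give
\[
\Tr f_p(\omega)-\Tr f_p(X)\geq\gamma_p\,\eps\,\Tr\omega^p .
\]
For $p=1$ this is \eqref{eq entropy}, with $c_1=\gamma_1$. For $p>1$ it reads $\Tr X^p\leq(1-\gamma_p\eps)\Tr\omega^p$, and we can take $c_p=\gamma_p/(p-1)$. For $p<1$ it reads $\Tr X^p\geq(1+\gamma_p\eps)\Tr\omega^p$, and we can take $c_p=\log(1+\gamma_p)/(1-p)$. Finally, \eqref{eq kyfan} and \eqref{eq level Phi} with $n=0$ give $\|X\|\leq(1-c_0\eps)\,\omega_0$, which settles the case $p=\infty$.

To see that the exponent is optimal, let $\rho_u$ be the vacuum with its first mode squeezed by a small parameter $u>0$. Then $D[\rho_u]^2=4(1-1/\cosh u)\sim2u^2$. Normalize covariance matrices so that the vacuum has covariance $1$. The first output mode is Gaussian, with quadrature variances $G\eta\,e^{\pm2u}+2G-1-G\eta$, whose product is $(2G-1)^2+O(u^2)$. It is therefore unitarily equivalent to a thermal state with mean photon number $G-1+O(u^2)$. The left-hand side of \eqref{eq entropy} is thus $O(u^2)$ if $G>1$, and $O(u^2|\log u|)$ if $G=1$ and $p\geq1$. In both cases it is $o(D[\rho_u]^a)$ for every $a<2$.
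\end{proof}

\subsection{Estimates on blocks of modes}
The right-hand side of \eqref{eq entropy} is bounded, while in coding problems the excess of entropy is only known to be $o(m)$. We now deduce a lower bound that can grow linearly with $m$. It involves Hillery's nonclassical distance \cite{Hillery},
\[
\Delta[\rho]:=\inf_P\Big\|\rho-\int\proj\alpha\,dP(\alpha)\Big\|_1,
\]
where $P$ runs over the probability measures on phase space. This is a convex continuous function of $\rho$, and $\Delta\leq D$. We write $H=H_1$ and $g(u)=(u+1)\log(u+1)-u\log u$, so that $H(\omega)=m\,g(G-1)$.

\begin{teo}\label{th:blocks}
Let $G>1$. There is a constant $c'>0$, depending only on $G$ and $\eta$, with the following property. Let $\rho$ be a density operator on $\cH_m$ with $\Tr N\rho<\infty$. Partition the modes into any number of blocks, of any sizes, and let $\rho_1,\dots,\rho_k$ be the corresponding marginals. Then
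\begin{equation}\label{eq blocks}
H(\Phi(\rho))-m\,g(G-1)\geq c'\sum_{j=1}^k\Delta[\rho_j]^2 .
\end{equation}
\end{teo}

\begin{proof}
Let $\cE=\cA_G\circ\cL_{x\eta}$, acting on any number of modes. By Lemma \ref{lem loss}, $H(\Phi(\rho))\geq H(\cE(\rho))$, so it suffices to prove \eqref{eq blocks} with $\cE$ in place of $\Phi$. Let $4c'$ be the constant $c_1$ of Theorem \ref{th:entropy} for $\cE$. That theorem gives the case $k=1$, for every $m$. We argue by induction on $k$, following Shor's proof of additivity for entanglement-breaking channels \cite{Shor}.

By \eqref{eq MP}, on the first block $\cE$ performs a measurement and, if the outcome is $\alpha$, prepares the state $|s\alpha\rangle$. Let $P$ be the law of the outcome, and let $\rho^\alpha$ be the conditional state of the other blocks. Then
\[
\cE(\rho)=\int\proj{s\alpha}\otimes\cE(\rho^\alpha)\,dP(\alpha).
\]
The marginals of this state are $\cE(\rho_1)=\int\proj{s\alpha}\,dP$ and $X=\int\cE(\rho^\alpha)\,dP$. All the entropies involved are finite, for almost every $\alpha$, because the mean photon number is finite. Since $\cE(\rho_1)\otimes X=\int\proj{s\alpha}\otimes X\,dP$, the joint convexity of the relative entropy gives
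\[
H(\cE(\rho_1))+H(X)-H(\cE(\rho))\leq H(X)-\int H(\cE(\rho^\alpha))\,dP(\alpha).
\]
We apply the case $k=1$ to $\rho_1$ and the inductive hypothesis to $\rho^\alpha$, obtaining
\[
H(\cE(\rho))-m\,g(G-1)\geq c'\Delta[\rho_1]^2+c'\sum_{j=2}^k\int\Delta[(\rho^\alpha)_j]^2\,dP(\alpha).
\]
As $\int(\rho^\alpha)_j\,dP=\rho_j$ and $\Delta^2$ is convex, Jensen's inequality completes the induction.
\end{proof}

If the mean photon number per mode is at most $\bar N$, the classical capacity of the channel, in nats per mode, is \cite{GGCH}
\[
C=g(G\eta\bar N+G-1)-g(G-1).
\]
It is achieved by codes made of coherent states. The next corollary shows that, locally, there is essentially no other way of achieving it than with classical states.

\begin{corollary}\label{cor codes}
Let $G>1$. Let $\rho^{(1)},\dots,\rho^{(M)}$ be density operators on $\cH_m$ with $\frac1M\sum_w\Tr N\rho^{(w)}\leq m\bar N$. Suppose that they can be decoded from the outputs of $\Phi$ with average error probability $P_e$. Then, for every partition of the modes into blocks,
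\begin{equation}\label{eq codes}
\frac1M\sum_{w=1}^M\sum_j\Delta\big[\rho^{(w)}_j\big]^2\leq\frac{mC-(1-P_e)\log M+\log2}{c'} .
\end{equation}
\end{corollary}

\begin{proof}
Let $\bar\rho$ be the average of the codewords. By Fano's inequality and the Holevo bound,
\[
(1-P_e)\log M-\log2\leq H(\Phi(\bar\rho))-\frac1M\sum_wH(\Phi(\rho^{(w)})).
\]
The state $\Phi(\bar\rho)$ has at most $m(G\eta\bar N+G-1)$ photons on average, so its entropy is at most $m\,g(G\eta\bar N+G-1)$. It remains to apply \eqref{eq blocks} to each codeword.
\end{proof}

For a sequence of codes with $P_e\to0$ and $m^{-1}\log M\to C$, the right-hand side of \eqref{eq codes} is $o(m)$. Hence, if the blocks have bounded size, all but a vanishing fraction of the marginals $\rho_j^{(w)}$ lie within trace distance $o(1)$ of a mixture of coherent states.

\begin{remark}
The assumption $G>1$ in this subsection is used to compare $\Phi$ with an entanglement-breaking channel of the same minimal output entropy. Theorems \ref{th:main} and \ref{th:entropy} cover the pure-loss channel, but we have not proved \eqref{eq blocks} for it when $k>1$.
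\end{remark}

\end{document}
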